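\documentclass{article}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\hhat}{{\widehat{\mathbb{H}}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\jj}{{\mathbb{J}}}
\newcommand{\cp}{{\mathbb{CP}}}
\newcommand{\haus}{{\mathcal{H}}}
\newcommand{\cur}{{\mathcal{C}}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ii}{\sqrt{-1}\,}

\title{\bf An area theorem and a sharp Liouville theorem for orthogonal complex structures}
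\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Injective regular functions of a quaternionic variable induce orthogonal complex structures on open subsets of $\rr^4$. We show that every orthogonal complex structure on a ball has finite energy, with a sharp universal bound. We then consider a structure defined outside a closed subset of $S^4$ of three-dimensional measure zero. It turns out to be one of two standard structures as soon as it is induced by a regular function somewhere, or a portion of its singular set lies in a $C^2$ hypersurface. This classifies the structures on the complement of any such set covered by countably many $C^2$ hypersurfaces, and the exponent three is optimal. As a consequence, an injective regular function either maps the real axis into a circle or omits a set of positive three-dimensional measure.
\end{abstract}


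\section{Introduction}

Let $\hh$ be the algebra of quaternions, with its Euclidean scalar product $\langle\cdot,\cdot\rangle$, and let $\hhat = \hh \cup \{\infty\} = S^4$. We write $\s = \{q \in \hh : q^2=-1\}$ and $L_I = \rr + I\rr$ for $I \in \s$, and we set $I_q = \im q/|\im q|$ for $q \notin \rr$. A function on a domain of $\hh$ is \emph{regular}, in the sense of \cite{advances}, if its restriction to each $L_I$ is annihilated by $\partial_x + I\partial_y$. The singularities of these functions were classified in \cite{poles} as removable singularities, poles and essential singularities. In \cite{twistor}, regular functions were applied to a geometric problem about singularities, which is the subject of this paper.

\begin{defi}
An \textnormal{orthogonal complex structure}, or \textnormal{OCS}, on an open set $U \subseteq \hh$ is a $C^1$ map $J : U \to \s$ such that
\begin{equation}\label{integrability}
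dJ(Jv) = J\,dJ(v) \qquad \text{for all } v \in \hh.
\end{equation}
Its \textnormal{energy} is $\int_U |\nabla J|^2$.
\end{defi}

Equation (\ref{integrability}) says that left multiplication by $J$ is an integrable almost complex structure \cite{eells, viaclovsky}. The notion is conformally invariant, so it makes sense on open subsets of $\hhat$. The basic examples are the constant structures on $\hh$ and the structure $\jj(q) = I_q$ on $\hh \setminus \rr$. We call an OCS \emph{standard} if it is a restriction of the image of one of these under a M\"obius transformation. A standard structure is singular at one point or along one circle. Further examples come from \cite{twistor}: if $f$ is an injective regular function on a symmetric slice domain $D$, then its differential is invertible everywhere and
\begin{equation}\label{induced}
J(f(q)) = I_q
\end{equation}
defines an OCS on $f(D \setminus \rr)$, said to be \emph{induced} by $f$.

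There is no OCS on the whole of $\hhat$, and the problem is to find the closed sets $\Lambda$ whose complement carries one. Denote by $\haus^k$ the $k$-dimensional Hausdorff measure. Extending a result of Wood \cite{wood}, Salamon and Viaclovsky \cite{viaclovsky} proved that an OCS on $\hhat \setminus \Lambda$ is standard if $\haus^1(\Lambda)=0$ or if $\Lambda$ is a round circle. They also obtained non-standard structures from algebraic surfaces of $\cp^3$. The complement of a parabola is treated in \cite{twistor}, where the general question is pointed out as open; see also \cite{chirka} for removability results. In the non-standard examples of \cite{twistor, viaclovsky}, the set $\Lambda$ has dimension at least three. We prove that three is the right exponent for a large class of sets.

\begin{thm}[Liouville Theorem]\label{liouville}
Let $\Lambda \subset \hhat$ be a closed set with $\haus^3(\Lambda)=0$, contained in a countable union of $C^2$ hypersurfaces. Then every OCS on $\hhat \setminus \Lambda$ is standard.

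On the other hand, for each $\varepsilon>0$ there are a closed set $\Lambda$ with $\haus^3(\Lambda)<\varepsilon$, contained in the union of two round 3-spheres, and a non-standard OCS on $\hhat \setminus \Lambda$.
\end{thm}

The sets in the first statement may have any Hausdorff dimension up to three, and nothing is assumed on the behavior of $J$ near them. Two results lie behind the theorem. The first one, proven in section \ref{areasection}, has no analogue for general holomorphic maps to the Riemann sphere. It recalls, rather, the area estimates for univalent functions.

\begin{thm}[Area Theorem]\label{area}
Let $U \subset \hh$ be a union of open balls of radius $r$. Every OCS $J$ on $U$ satisfies
\begin{equation}
\int_U |\nabla J|^2 \leq \frac{8}{r^2} \vol(U).
\end{equation}
In particular, an OCS on a ball of radius $r$ has energy at most $4\pi^2r^2$. This bound is attained.
\end{thm}

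In section \ref{typesection} we record what finite energy implies for a singular point. The second result, proven in section \ref{inducedsection}, concerns regular functions and needs no geometric hypothesis on $\Lambda$.

\begin{thm}\label{inducedthm}
Let $\Lambda \subset \hhat$ be any closed set with $\haus^3(\Lambda)=0$ and let $J$ be an OCS on $\hhat \setminus \Lambda$. If $J$ coincides on some non-empty open set with the structure induced by a regular function, then $J$ is standard.
\end{thm}

Let $\Sing(J) \subseteq \Lambda$ be the set of points near which $J$ does not extend as an OCS. In section \ref{liouvillesection} we combine the previous results into a statement that is stronger than the first part of theorem \ref{liouville}: control near a single singular point is enough.

\begin{thm}\label{onepoint}
Let $\Lambda \subset \hhat$ be any closed set with $\haus^3(\Lambda)=0$ and let $J$ be an OCS on $\hhat \setminus \Lambda$. Each of the following conditions implies that $J$ is standard.
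\begin{enumerate}
\item $J$ has finite energy in a neighborhood of some point of $\Sing(J)$.
\item Some non-empty relatively open subset of $\Sing(J)$ lies in a $C^2$ hypersurface.
\end{enumerate}
\end{thm}

We do not know whether there exist non-standard structures with $\haus^3(\Lambda)=0$, so the problem for arbitrary null sets is not settled here. Finally, we obtain a result on the values of regular functions.

\begin{cor}\label{omitted}
Let $f$ be an injective regular function on a symmetric slice domain $D$. Either $f(D \cap \rr)$ is contained in a line or circle, or $\haus^3(\hh \setminus f(D))>0$.
\end{cor}


\section{Preliminary results}\label{preliminarysection}

We begin with the twistor space, referring to \cite{twistor, viaclovsky} for details. Regard $\hh^2$ as $\cc^4$, with $\cc = L_i$ acting on the left. Sending $(x,I)$ to $[p,px]$, where $I = p^{-1}ip$, identifies $\hh \times \s$ with the complement of a line in $\cp^3$. The complex structure becomes $(v,w) \mapsto (Iv,Iw)$ and the first projection extends to a fibration $\pi : \cp^3 \to \hhat$. M\"obius transformations lift to projective transformations. By (\ref{integrability}), the graph $Z$ of an OCS on $U$ is a closed complex surface in $\pi^{-1}(U)$, transverse to the fibers. In particular, every OCS is real analytic.

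Let $G$ be the Grassmannian of lines in $\cp^3$. The lines missing $\pi^{-1}(\infty)$ are
\begin{equation}
\ell_F = \{(a+Ib,I) : I \in \s\}, \qquad F = a + \ii b \in \hh_\cc = \hh \otimes \cc,
\end{equation}
and $F$ is a holomorphic chart of $G$. Let $Q$ be the complex quadratic form on $\hh_\cc$ extending $|q|^2$. The Pl\"ucker embedding of $G$ as a quadric of $\cp^5$ reads $F \mapsto [1,F,Q(F)]$. The fibers of $\pi$ form the fixed set $G_\rr$ of an antiholomorphic involution of $G$, given in this chart by $a + \ii b \mapsto a - \ii b$. All the other lines project onto round 2-spheres. For $c \in \hh$,
\begin{equation}\label{incidence}
c \in \pi(\ell_F) \iff Q(F-c)=0.
\end{equation}

A \emph{symmetric slice domain} is a domain that meets $\rr$, is a union of sets $x+y\s$ and has connected intersection with each $L_I$. On such a domain, a regular function has the form $f(x+Iy) = a + Ib$, where $F = a + \ii b$ is a holomorphic function of $x+\ii y$, see \cite{extension}. Hence the graph of the structure (\ref{induced}) is swept out by a holomorphic family of lines $\ell_F$. This is the twistor transform of \cite{twistor}.

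We will use the following facts about a relatively closed set $\Lambda$ with $\haus^3(\Lambda)=0$ in a domain $\Omega \subseteq \hh$. It does not disconnect $\Omega$. Moreover, almost every line parallel to a coordinate axis misses $\Lambda$, so that
\begin{equation}\label{sobolev}
W^{1,2}(\Omega \setminus \Lambda) = W^{1,2}(\Omega).
\end{equation}
We will also need two theorems on analytic sets.

\begin{thm}[Siu \cite{siu}]\label{siu}
If $T$ is a closed positive current of bidimension $(1,1)$ on a complex manifold, the points where its Lelong number is at least $1$ form an analytic set of dimension at most $1$.
\end{thm}

\begin{thm}[Alexander \cite{alexander}]\label{alexander}
Let $N \subseteq \cc^n$ be open and let $V$ be a closed analytic subset of $N \setminus \rr^n$ of pure dimension $1$. If $N$ and $V$ are invariant under conjugation, then the closure of $V$ in $N$ is an analytic curve.
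\end{thm}

We now rewrite equation (\ref{integrability}). For $J \in \s$, denote by $q^\parallel$ and $q^\perp$ the projections of $q$ onto $L_J$ and $L_J^\perp$. The elements of $L_J^\perp$ anticommute with $J$, and the product of two of them lies in $L_J$. Let $e_0,\dots,e_3$ stand for $1,i,j,k$. If $n_1,n_2$ is an orthonormal basis of $L_J^\perp$, then $(e_kq)^\perp = \sum_m \langle e_k, n_m \bar q\rangle n_m$, whence
\begin{equation}\label{sums}
\sum_k (e_kq)^\perp e_k = -2\bar q, \qquad \sum_k (e_kq)^\perp\, \overline{e_kq} = 2|q|^2 .
\end{equation}
The linear maps $\hh \to L_J^\perp$ commuting with left multiplication by $J$ form a real 4-dimensional space. Thus (\ref{integrability}) holds at a point if and only if
\begin{equation}\label{lee}
dJ(v) = (v\bar\theta)^\perp J \qquad \text{for all } v \in \hh,
\end{equation}
for a unique $\theta \in \hh$. We have $|\nabla J|^2 = 2|\theta|^2$. Up to a constant factor, $\theta$ is the vector field dual to the Lee form of $J$.

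By a \emph{weak OCS} we mean a map $J \in W^{1,2}_{loc}(\Omega,\s)$ satisfying (\ref{integrability}) almost everywhere. In the smooth case, the next identity is a form of classical curvature identities for Hermitian surfaces \cite{vaisman}.

\begin{lem}\label{riccati}
If $J$ is a weak OCS then $\sum_l (\partial_l\theta) \bar e_l = |\theta|^2$ in the sense of distributions. In particular, $\dive \theta = |\theta|^2$.
\end{lem}

\begin{proof}
Set $J_k = \partial_kJ$ and $B_k = JJ_k = (e_k\bar\theta)^\perp$. By (\ref{sums}), $\sum_k B_ke_k = -2\theta$ and $\sum_k J_ke_k = 2J\theta$. Therefore
\begin{equation}\label{twosums}
-2\sum_l (\partial_l\theta)\bar e_l = \sum_k \partial_kB_k + \sum_{k<l} (\partial_lB_k - \partial_kB_l)e_k\bar e_l .
\end{equation}
We will use the identity $\partial_l(g\,\partial_kh) - \partial_k(g\,\partial_lh) = \partial_lg\,\partial_kh - \partial_kg\,\partial_lh$, which holds for $g,h \in W^{1,2}_{loc}$ by approximation.

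By (\ref{integrability}), $B_k = \sum_l s_{kl}J_l$, where $s_{kl} = \langle Je_k,e_l\rangle$ is skew-symmetric. Hence the first sum in (\ref{twosums}) equals
$$\sum_{k,l} (\partial_ks_{kl})J_l = dJ(2J\theta) = 2(J|\theta|^2)^\perp J = 0.$$
The second sum equals
$$\sum_{k \neq l} J_lJ_ke_k\bar e_l = \sum_l J_l(2J\theta)\bar e_l + |\nabla J|^2 = -2\sum_l B_l\theta\bar e_l + 2|\theta|^2 = -2|\theta|^2,$$
by the second formula in (\ref{sums}).
\end{proof}


\section{The area theorem}\label{areasection}

The main step is a one-sided estimate for $\theta$ on the boundary of a ball. It is analogous to Laguerre's theorem on the logarithmic derivative of a polynomial without zeros in a disc.

\begin{lem}\label{tangent}
Let $J$ be an OCS on an open set $U$ containing a closed ball with center $x_0$. Then
\begin{equation}
\langle \theta(x), x-x_0 \rangle < 1
\end{equation}
for all $x$ in the boundary of the ball.
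\end{lem}

\begin{proof}
We may take $x_0=0$. Write $J,\theta$ for the values at $x$ and set $\tau = (x\bar\theta)^\parallel$, so that $\re \tau = \langle\theta,x\rangle$. Suppose that $\re \tau \geq 1$. Set
$$\mu = -J\tau^{-1} \in L_J, \qquad b = \mu x, \qquad a = x-Jb,$$
and consider the line $\ell = \ell_{a+\ii b}$, which passes through $(x,J) \in Z$.

The line $\ell$ is tangent to $Z$ at this point. Indeed, its tangent vectors are the pairs $(wb,w)$ with $w \in L_J^\perp$. Since $(b\bar\theta)^\parallel = \mu\tau = -J$, formula (\ref{lee}) gives
$$dJ(wb) = (wb\bar\theta)^\perp J = (-wJ)J = w.$$

The sphere $\pi(\ell)$ lies in the closed ball. Indeed, its points are $a+Ib = (1+(I-J)\mu)x$. We have $2\re((I-J)\mu) = \langle\mu,J\rangle|I-J|^2$ and $\langle\mu,J\rangle = -\re\tau/|\tau|^2$, so that
$$|1+(I-J)\mu|^2 = 1 + |I-J|^2\,\frac{1-\re\tau}{|\tau|^2} \leq 1.$$

It follows that the lines $\ell_{s(a+\ii b)}$, for $0 \leq s \leq 1$, all lie in $\pi^{-1}(U)$. They have the same intersection number with the closed hypersurface $Z$. This number is $1$, because for $s=0$ the line is a fiber. Since $\ell$ is tangent to $Z$, we must have $\ell \subset Z$. This means that $J(a+Ib)=I$ for all $I \in \s$, which is impossible: $J$ is continuous on the ball, so the map $I \mapsto J(a+Ib)$ is homotopic to a constant.
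\end{proof}

Before proving the area theorem, let us give the example that shows its sharpness.

\begin{ex}\label{pointpole}
Consider the inversion $y = x^{-1}$, whose differential is $v \mapsto -x^{-1}vx^{-1}$. It carries an OCS $J$ to $\tilde J(y) = x^{-1}J(x)x$. Hence, for $\sigma \in \s$ and $p \in \hh$,
$$J(x) = (x-p)\sigma(x-p)^{-1}$$
is a standard structure on $\hh \setminus \{p\}$. For this structure $\theta = 2(x-p)/|x-p|^2$. If $p$ lies on the boundary of a ball $B$ of radius $r$, then polar coordinates centered at $p$ give $\int_B |\theta|^2 = 2\pi^2r^2$. Thus the energy of $J$ in $B$ is $4\pi^2r^2$.
\end{ex}

\begin{proof}[Proof of theorem \ref{area}]
Let $\rho<r$ and let $V$ be the union of finitely many balls $B(x_m,\rho)$, whose centers are distinct and such that $B(x_m,r) \subseteq U$. Every compact subset of $U$ is contained in such a $V$, with $\rho$ as close to $r$ as we wish.

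The boundary of $V$ is the union of the sets $S_m = \partial V \cap \partial B(x_m,\rho)$, whose pairwise intersections are $\haus^3$-null. By lemma \ref{tangent}, the outer normal component of $\theta$ is less than $1/\rho$ on $\partial V$. Lemma \ref{riccati} and the divergence theorem give
$$\int_V |\theta|^2 \leq \frac{1}{\rho}\,\haus^3(\partial V).$$
If $x \in S_m$, no center is closer to $x$ than $x_m$. Hence $x_m$ is the unique nearest center for each point of the open segment from $x_m$ to $x$. The cones with vertex $x_m$ and base $S_m$ are therefore essentially disjoint. They lie in $\overline V$ and have volume $\rho\,\haus^3(S_m)/4$, so that $\haus^3(\partial V) \leq 4\vol(V)/\rho$. We conclude that
$$\int_V |\nabla J|^2 = 2\int_V |\theta|^2 \leq \frac{8}{\rho^2}\vol(U),$$
and the inequality follows. A ball of radius $r$ has volume $\pi^2r^4/2$, and example \ref{pointpole} gives equality.
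\end{proof}

\begin{cor}
Every OCS on a ball has radial limits almost everywhere on the boundary. Every OCS on an open set $U$ satisfies the sharp estimate $|\nabla J(x)| \leq 2\sqrt2/\operatorname{dist}(x,\hh \setminus U)$.
\end{cor}

\begin{proof}
The first statement holds for every map in $W^{1,2}$. For the second, apply lemma \ref{tangent} to all the balls through $x$ of diameter less than $\operatorname{dist}(x,\hh \setminus U)$. Example \ref{pointpole} gives equality.
\end{proof}

\begin{cor}\label{hypersurface}
Let $S$ be a $C^2$ hypersurface, closed in an open set $\Omega$, and let $J$ be an OCS on $\Omega \setminus S$. Then $J$ has finite energy in a neighborhood of each point of $S$.
\end{cor}

\begin{proof}
Fix $p \in S$. There are $r>0$ and a bounded neighborhood $B$ of $p$ such that each point of $B \setminus S$ lies in an open ball of radius $r$ contained in $\Omega \setminus S$: one takes a ball tangent to $S$ at the nearest point. Apply theorem \ref{area} to the union of these balls.
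\end{proof}


\section{Types of singularities}\label{typesection}

This section supplies the regularity theory needed to make use of the energy bound. The method is to rescale $J$ to a solution of a linear equation. The link between Hermitian structures and this twistor equation is known in the smooth setting, see \cite{pontecorvo}.

\begin{lem}\label{linearization}
Let $J$ be a weak OCS on a domain $\Omega$ and let $u \in W^{1,2}_{loc}(\Omega)$ solve $\Delta u = \dive\theta$. Then $A = \theta - \nabla u$ is harmonic. The map $\omega = e^uJ : \Omega \to \im\hh$ is real analytic and satisfies
\begin{equation}\label{twistoreq}
d\omega(v) + \langle A,v\rangle\,\omega = \im(v\xi) \qquad \text{for all } v \in \hh,
\end{equation}
where $\xi : \Omega \to \hh$ is real analytic.
\end{lem}

A function $u$ as in the statement exists on every relatively compact ball.

\begin{proof}
By lemma \ref{riccati}, $\Delta u = |\theta|^2$ and $\sum_l(\partial_lA)\bar e_l = 0$. Applying $\sum_m \partial_m(\,\cdot\,)e_m$ to the last equation gives $\Delta A = 0$. The function $u$ is subharmonic, hence locally bounded above. Thus $\omega \in W^{1,2}_{loc}$ and, by (\ref{lee}),
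$$d\omega(v) + \langle A,v\rangle\omega = e^u\big(\re(v\bar\theta) + (v\bar\theta)^\perp\big)J = \im(v\xi), \qquad \xi = e^u\bar\theta J.$$
Since $\sum_l \bar e_l\im(e_l\xi) = 3\xi$, we get
\begin{equation}\label{xi}
\xi = \frac13\sum_l \bar e_l(\partial_l\omega + A_l\omega),
\end{equation}
where $A_l = \langle A,e_l\rangle$. Now take $v=e_k$ in (\ref{twistoreq}), apply $\partial_k$, sum over $k$ and substitute (\ref{xi}). The result is
$$\frac23\Delta\omega = -\sum_k\partial_k(A_k\omega) + \frac13\im\sum_{k,l}e_k\bar e_l\,\partial_k(A_l\omega).$$
This is a linear elliptic system with real analytic coefficients. Hence $\omega$ is real analytic, and so is $\xi$.
\end{proof}

\begin{lem}\label{flat}
When $A=0$, the solutions of (\ref{twistoreq}) on a domain are the polynomials $\omega(x) = c + \im(xb) + x\sigma\bar x$, with $c,\sigma \in \im\hh$ and $b \in \hh$. If $\omega \not\equiv 0$, then $\omega/|\omega|$ is a standard OCS.
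\end{lem}

\begin{proof}
Let $T = d\xi$ and $t = T(1)$. By the symmetry of second derivatives, $\im(wT(v)) = \im(vT(w))$ for all $v,w$. Taking $w=1$ we find $T(v) = vt + \lambda(v)$, with $\lambda$ real valued and $\lambda(1)=0$. Taking $v,w \in \{i,j,k\}$ we then find $\re t = 0$ and $\lambda(v) = 2\langle v,t\rangle$. In other words, $T(v) = t\bar v$. Symmetry of second derivatives now gives $dt(v) = dt(1)\bar v$. Since this is imaginary for all $v$, the function $t$ is constant. Integration yields the stated formula, with $\sigma = t/2$.

If $\sigma=0$, then $\omega/|\omega|$ is constant or equal to $\jj(xb+c)$, so it is standard. If $\sigma \neq 0$, a translation makes $b=0$. Since $x \mapsto x\sigma\bar x$ maps $\hh$ onto $\im\hh$, we see that $\omega$ has a zero. After another translation, $\omega = \im(xb') + x\sigma\bar x$. With $y = x^{-1}$ we have $x^{-1}\omega x/|x|^2 = \sigma - \im(y\bar b')$. By example \ref{pointpole}, we are back in the first case.
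\end{proof}

\begin{defi}
A point $p$ is an \textnormal{isolated pole} of $J$ if $J(x) = (x-p)\sigma(x-p)^{-1}$ near $p$ for some $\sigma \in \s$. It is an \textnormal{axial pole} if, near $p$, the structure $J$ is induced by an injective regular function $f : B(0,\varepsilon) \to \hh$ with $f(0)=p$.
\end{defi}

\begin{prop}\label{types}
Let $\Lambda$ be closed in a domain $\Omega$, with $\haus^3(\Lambda)=0$, and let $J$ be an OCS of finite energy on $\Omega \setminus \Lambda$. Then each point of $\Lambda$ is a removable singularity, an isolated pole or an axial pole.
\end{prop}

\begin{proof}
By (\ref{sobolev}), $J$ is a weak OCS on $\Omega$. Apply lemma \ref{linearization} near the given point, which we take to be $0$. Then $J = \omega/|\omega|$. If $\omega(0) \neq 0$, the singularity is removable. Suppose that $\omega(0)=0$.

\emph{First case: $\xi(0) \neq 0$.} Then $d\omega$ has rank $3$ at $0$. The zero set of $\omega$ near $0$ is a real analytic arc, parametrized by $F(t) = \sum_{n \geq 1} t^na_n$ with $a_1 \neq 0$. The regular function $f(q) = \sum_n q^na_n$ is a diffeomorphism near $0$, and it maps the real axis onto this arc.

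As in the Kerr theorem of twistor theory, we propagate the vanishing of $\omega$ along null directions. Extend $\omega, A, \xi$ holomorphically to a neighborhood of $0$ in $\hh_\cc$. Equation (\ref{twistoreq}) persists, with all operations extended complex linearly, and $\omega(F(z))=0$ for small complex $z$. Let $F(x+\ii y) = a+\ii b$ and fix $I \in \s$. The segment from $a+\ii b$ to $f(x+Iy) = a+Ib$ has direction $v = (I-\sqrt{-1})b$. Along it, the right-hand side of (\ref{twistoreq}) lies in the fixed complex plane
$$P = \im\big((I-\sqrt{-1})\hh_\cc\big) = \cc I + \cc(In-\ii n),$$
where $n$ is a unit vector in $L_I^\perp$. Modulo $P$, the function $\omega$ thus solves a homogeneous linear ordinary differential equation along the segment, with zero initial value. Hence $\omega(f(x+Iy))$ is a real vector of $P$, that is, a real multiple of $I$.

We conclude that $J(f(q)) = \pm I_q$ for small non-real $q$. The sign is constant by connectedness, and it becomes $+$ after possibly replacing $f(q)$ by $f(-q)$. So $0$ is an axial pole.

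\emph{Second case: $\xi(0)=0$.} Then $\omega$ vanishes to order at least $2$. By (\ref{xi}), its lowest order term solves (\ref{twistoreq}) with $A=0$. By lemma \ref{flat}, after multiplying $\omega$ by a positive constant, we have $\omega = x\sigma\bar x + O(|x|^3)$ with $\sigma \in \s$.

Consider the OCS $\tilde J(y) = x^{-1}J(x)x$, where $y = x^{-1}$ is large. If we write $x = \rho\eta$ with $|\eta|=1$, then $\tilde J$ is a real analytic function of $(\rho,\eta)$ near $\rho=0$, where it equals $\sigma$. Suppose $\tilde J \not\equiv \sigma$, and let $h(y)$ be the first non-zero term of $\tilde J-\sigma$ in its expansion in powers of $\rho$. This function takes values in $L_\sigma^\perp$ and is homogeneous of negative degree in $y$. Comparing leading terms in (\ref{integrability}), we get $dh(\sigma v) = \sigma\,dh(v)$. So $h$ is a holomorphic function on $\cc^2 \setminus \{0\}$. It extends across $0$ by Hartogs' theorem, and then its homogeneity forces $h=0$, a contradiction. Hence $\tilde J \equiv \sigma$ and $0$ is an isolated pole.
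\end{proof}

We say that the graph $Z$ of an OCS is \emph{algebraic} if it is contained in an algebraic surface of $\cp^3$.

\begin{prop}\label{algebraic}
Let $\Lambda \subset \hhat$ be closed, with $\haus^3(\Lambda)=0$. If the graph of an OCS $J$ on $\hhat \setminus \Lambda$ is algebraic, then $J$ is standard.
\end{prop}

\begin{proof}
We may assume that $\infty \notin \Lambda$. In the product metric of $\hh \times \s$, the area element of the graph is $(1+|\theta|^2)\,dx$. An algebraic surface has finite area, so $J$ has finite energy on bounded sets. By (\ref{sobolev}), it is a weak OCS on $\hh$.

View $\theta$ as a 1-form. By lemma \ref{linearization}, $d\theta$ locally equals $dA$, so its coefficients are harmonic on $\hh$. For large $x$ we have $J(x) = x\tilde J(x^{-1})x^{-1}$, with $\tilde J$ smooth near $0$. It follows that $d\theta = O(|x|^{-2})$, whence $d\theta=0$. Thus $\theta = \nabla u$ for some $u \in W^{1,2}_{loc}(\hh)$. Lemma \ref{linearization} applies with $A=0$, and lemma \ref{flat} concludes the proof.
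\end{proof}


\section{Structures induced by regular functions}\label{inducedsection}

In this section we prove theorem \ref{inducedthm}. We will continue the twistor transform of the given regular function to a curve in $G$, and show that this curve has no boundary.

Set $U = \hhat \setminus \Lambda$. By proposition \ref{algebraic}, it suffices to prove that the graph $Z$ of $J$ is algebraic. \emph{We assume throughout this section that it is not.} Since $Z$ is connected, no non-empty open subset of $Z$ lies in an algebraic surface.

Let $\gamma$ be a non-constant holomorphic map from a disc $\Delta \subset \cc$ to $G \setminus G_\rr$. The complex surface $S_\gamma = \{(t,p) : p \in \gamma(t)\}$ maps to $\cp^3$ with generic rank $2$. We call $\gamma$ a \emph{ruling} if some non-empty open subset of $S_\gamma$ is mapped into $Z$. The hypothesis of theorem \ref{inducedthm} provides a ruling, namely a small piece of the twistor transform.

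Let $\Psi(t,p) = \pi(p)$. Locally in $t$, after a M\"obius transformation, $\gamma(t) = \ell_{F(t)}$ with $F = a+\ii b$ holomorphic and $b \neq 0$. Then $\Psi(t,I) = a+Ib$. Write $F'b^{-1} = \alpha+\ii\beta$. The differential of $\Psi$ sends the two coordinate vectors of the $t$-plane to $(\alpha+I\beta)b$ and $I(\alpha+I\beta)b$, and it sends $w \in T_I\s = L_I^\perp$ to $wb$. The projection of $\alpha+I\beta$ onto $L_I$ is
\begin{equation}\label{kappa}
\kappa = \big(\re\alpha - \langle\beta,I\rangle\big) + \big(\re\beta + \langle\alpha,I\rangle\big)I.
\end{equation}
Hence the Jacobian of $\Psi$ is $|b|^4|\kappa|^2$. Where $\kappa \neq 0$, a function $g(t)$, regarded as a function on the image of $\Psi$, has gradient of length $|\nabla_t g|/(|b||\kappa|)$. Moreover,
\begin{equation}\label{mean}
\int_\s |\kappa|^2 \geq \frac{4\pi}{3}\big(|\alpha|^2+|\beta|^2\big) = \frac{4\pi}{3}\,\frac{|F'|^2}{|b|^2}.
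\end{equation}

\begin{lem}\label{whole}
If $\gamma$ is a ruling, then $\gamma(t) \cap \pi^{-1}(U) \subset Z$ for all $t \in \Delta$.
\end{lem}

\begin{proof}
The two components of $\kappa$ in (\ref{kappa}) are real affine functions of $I$. We claim that they are not linearly dependent for all $t$ in an open set.

Suppose they are, and set $\Phi = (1,F,Q(F))$. At any given point of that set, a rotation of the variable $t$ makes the first component vanish identically. Then $\re\alpha=0$ and $\beta$ is real. Denoting by $\Im$ the imaginary part with respect to $\sqrt{-1}$, we get
$$\Im\Phi' = \big(0,\beta b,2\beta\langle a,b\rangle\big) = \beta\,\Im\Phi .$$
So the complex span $W_t$ of $\Phi,\overline\Phi,\Phi'$ is invariant under conjugation. On an open set where $\dim W_t$ is constant, the bundle $W$ is stable under $\partial/\partial\bar t$. By conjugation it is stable under $\partial/\partial t$, so it is constant. The projective space $\mathbb{P}(W)$ has dimension at most $2$, and it is not contained in the quadric $G$, because $[\Im\Phi] \notin G$. Hence $\gamma(\Delta)$ lies in an algebraic curve. The lines of this curve sweep out an algebraic surface containing an open subset of $Z$, a contradiction. This proves the claim.

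Thus $\kappa$ has at most two zeros on $\s$, unless $t$ belongs to a real analytic set of dimension at most $1$. For such $t$ its zero set is at most a circle, except at the isolated zeros of $F'$. The critical set of $\Psi$ therefore has real dimension at most $2$. Outside this set $\Psi$ is a local diffeomorphism, so $\haus^3(\Psi^{-1}(\Lambda))=0$. It follows that $\Psi^{-1}(U)$ is connected. On $\Psi^{-1}(U)$, the condition $p \in Z$ is real analytic and holds on a non-empty open set. Hence it holds everywhere.
\end{proof}

Let $G'$ be the open set of the lines $\ell \in G \setminus G_\rr$ such that $\pi(\ell) \not\subseteq \Lambda$. Let $\cur$ be the set of the lines in $G'$ that belong to some ruling. By hypothesis, $\cur \neq \emptyset$.

\begin{lem}\label{curve}
The set $\cur$ is a closed analytic subset of $G'$, of pure dimension $1$. Its lines sweep out an open subset $Z'$ of $Z$. Each point of $Z'$ lies on exactly one of them, which depends holomorphically on the point.
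\end{lem}

\begin{proof}
Let $\ell \in G'$ belong to the closure of $\cur$. By lemma \ref{whole}, $\ell \cap \pi^{-1}(U) \subset Z$. Choose a point $p$ in this intersection. The lines close to $\ell$ whose part near $p$ lies in $Z$ form an analytic set $\mathcal{A}$, which contains $\cur$ near $\ell$. Conversely, through each non-isolated point of $\mathcal{A}$ there passes a non-constant holomorphic disc in $\mathcal{A}$, and such a disc is a ruling. So $\cur$ is closed and analytic in $G'$, without isolated points.

Suppose that two distinct lines $\gamma(0), \gamma'(0)$, belonging to rulings $\gamma,\gamma'$, meet at a point of $Z$. They are transverse in the smooth surface $Z$. Hence $\gamma(t)$ and $\gamma'(s)$ meet at a point $p(t,s) \in Z$ for all small $t,s$. The point $p(t,0)$ is not constant: otherwise all the lines $\gamma(t)$ would lie in the tangent plane to $Z$ at that point, and $Z$ would be algebraic. Choose small $t_1,t_2,t_3$ such that the points $p(t_m,0)$ are distinct. Any three lines lie on a quadric; take one containing the $\gamma(t_m)$. For small $s$, the line $\gamma'(s)$ meets this quadric in three points, so it is contained in it. Again $Z$ would be algebraic.

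Thus distinct lines of $\cur$ do not meet in $Z$. Since $\dim Z = 2$, this forces $\dim\cur=1$. Let $\tilde\cur$ be the normalization of $\cur$. The pairs $(t,p)$, with $t \in \tilde\cur$ and $p \in Z$ on the corresponding line, form a complex surface. Its projection to $Z$ has finite fibers, so it is open. The projection is injective on a dense open set, hence everywhere, by openness. It is therefore a biholomorphism onto an open set $Z'$.
\end{proof}

The curve $\cur$ might a priori end at lines that lie over $\Lambda$. We now rule this out.

\begin{lem}\label{noboundary}
The closure of $\cur$ in $G \setminus G_\rr$ is analytic, of pure dimension $1$.
\end{lem}

\begin{proof}
Take a line in $G \setminus G_\rr$. After a M\"obius transformation, it is $\ell_{F_0}$ for some $F_0 \in \hh_\cc$. Choose a smooth 2-form $\phi$ on $\hh$ with non-zero integral over $\pi(\ell_{F_0})$. Let $N$ be a bounded neighborhood of $F_0$ on which $|b|$ is bounded away from zero and the smooth function $h(F) = \int_{\pi(\ell_F)}\phi$ does not vanish.

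Consider $\Psi$ on the product of $\s$ with the normalization of $\cur \cap N$. Its image is bounded. It is injective outside the null set $\Psi^{-1}(\Lambda)$, by lemma \ref{curve}. Therefore $\iint |b|^4|\kappa|^2 < \infty$. By (\ref{mean}), the area $\int|F'|^2$ of $\cur \cap N$ is finite. So integration over $\cur$ defines a positive current $T$ of bidimension $(1,1)$ on $N$.

We prove that $T$ is closed. For $\chi \in C^\infty_c(N)$, define $\hat\chi : U \to \rr$ by setting $\hat\chi(x) = \chi(\ell)$ if $x \in \pi(\ell)$ with $\ell \in \cur \cap N$, and $\hat\chi(x)=0$ otherwise. This function is smooth on $\pi(Z')$ by lemma \ref{curve}. It vanishes near every other point of $U$, because $\chi$ has compact support and $\cur$ is closed in $G'$. It is bounded, it has bounded support, and
$$\int_U |\nabla\hat\chi|^2 = 4\pi\int_{\cur \cap N} |b|^2\,|\nabla_t(\chi\circ F)|^2 \leq C\int_{\cur \cap N}|F'|^2 < \infty.$$
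By (\ref{sobolev}), $\hat\chi \in W^{1,2}(\hh)$. For two functions $\chi_1,\chi_2 \in C^\infty_c(N)$, approximation and Stokes' theorem thus give
$$\int_\hh d\hat\chi_1 \wedge d\hat\chi_2 \wedge \phi = \int_\hh \hat\chi_1\,d\hat\chi_2 \wedge d\phi.$$
We pull back by $\Psi$, whose Jacobian is non-negative, and integrate over $\s$. All the integrals converge absolutely, since $\cur \cap N$ has finite area. Integration over $\s$ commutes with $d$, so we obtain
$$\int_\cur h\,d\chi_1 \wedge d\chi_2 = \int_\cur \chi_1\,d\chi_2 \wedge dh,$$
that is, $T(d(h\chi_1\,d\chi_2))=0$. Since $h$ does not vanish, the forms $h\chi_1\,d\chi_2$ span all the smooth 1-forms with compact support in $N$. Hence $dT=0$.

The Lelong number of $T$ is at least $1$ on $\cur \cap N$, and it is zero outside the closure of this set. By theorem \ref{siu}, the closure is analytic of dimension at most $1$. It has no isolated points.
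\end{proof}

\begin{proof}[Proof of theorem \ref{inducedthm}]
Let $V$ be the union of the curve in lemma \ref{noboundary} with its image under the involution of $G$. In suitable charts this involution is the conjugation of $\cc^4$ and $G_\rr$ is $\rr^4$. By theorem \ref{alexander}, the closure of $V$ is an analytic curve in $G$. By Chow's theorem it is algebraic. Its lines sweep out an algebraic surface containing $Z'$, contrary to our assumption. Hence $Z$ is algebraic, and $J$ is standard by proposition \ref{algebraic}.
\end{proof}


\section{The Liouville theorem and omitted values}\label{liouvillesection}

We can now prove the remaining statements of the introduction. Since $\Lambda$ is nowhere dense, $J$ extends uniquely to the complement of $\Sing(J)$. The set $\Sing(J)$ is compact, and it is not empty because $S^4$ has no almost complex structure.

\begin{proof}[Proof of theorem \ref{onepoint}]
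We may assume that $\Lambda = \Sing(J)$ and that the singular point in question is finite. By corollary \ref{hypersurface}, the second condition implies the first. If the first holds at $p$, then $p$ is a pole by proposition \ref{types}. If it is an isolated pole, then $J$ agrees with a standard structure near $p$, hence everywhere, by real analyticity and connectedness. If it is an axial pole, theorem \ref{inducedthm} applies.
\end{proof}

The sharpness of our results is shown by a function having a simple pole at the origin, in the sense of \cite{poles}.

\begin{ex}\label{sharp}
Let $\lambda \in \hh \setminus \rr$ with $|\lambda|=1$, let $B = B(0,1)$ and consider the regular function
$$f(q) = q^{-1} + q\lambda,$$
which corresponds to $F(z) = z^{-1}+z\lambda$. For $c \in \hh$, the polynomial $z^2Q(F(z)-c)$ is a monic real quartic with constant term $1$, non-negative on $\rr$. Its roots can thus be listed as $z_1,\bar z_1,z_2,\bar z_2$, with $|z_1z_2|=1$. Either both pairs lie on the unit circle or exactly one lies in the unit disc. Moreover, $f$ is injective on each sphere $x+y\s \subset B$, since there $b = y(\lambda-|z|^{-2}) \neq 0$. By (\ref{incidence}), $f$ maps $B \setminus \{0\}$ bijectively onto $\hh \setminus E$, where
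$$E = f(\partial B) = \{\bar q+q\lambda : |q|=1\}.$$
The real linear map $q \mapsto \bar q+q\lambda$ has singular values $2,0,|\lambda-1|,|\lambda-1|$. So $E$ is a solid ellipsoid in a hyperplane, with $\haus^3(E) = \frac{8\pi}{3}|\lambda-1|^2$.

The structure induced by $f$ is defined outside the closed set $\Lambda = E \cup \Gamma \cup \{\infty\}$, where $\Gamma = \{t^{-1}+t\lambda : 0<|t|<1\}$ consists of two arcs of a hyperbola. It takes every value of $\s$ near each point of $\Gamma$, so it is singular along $\Gamma$ and cannot be standard. The set $\Lambda$ lies in the union of two round 3-spheres of $\hhat$, and $\haus^3(\Lambda) \to 0$ as $\lambda \to 1$.
\end{ex}

\begin{proof}[Proof of theorem \ref{liouville}]
Each hypersurface is a countable union of compact sets. By Baire's theorem, one of these compact sets contains a non-empty relatively open subset of $\Sing(J)$. The first statement thus follows from theorem \ref{onepoint}. The second is example \ref{sharp}.
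\end{proof}

\begin{proof}[Proof of corollary \ref{omitted}]
Suppose that $\haus^3(\hh \setminus f(D))=0$. The set $f(D \cap \rr)$ is a countable union of smooth arcs, so the closed set $\Lambda = \hhat \setminus f(D \setminus \rr)$ is $\haus^3$-null. By theorem \ref{inducedthm}, the structure induced by $f$ is standard. By (\ref{induced}), it is singular at every point of $f(D \cap \rr)$. Hence this set lies in a circle of $\hhat$.
\end{proof}

\begin{rmk}
Both alternatives of corollary \ref{omitted} occur. The Koebe function $q(1-q)^{-2}$ is injective on the unit ball, preserves the real axis and omits only a half-line. Example \ref{sharp} shows that, in the second alternative, the omitted set can have dimension exactly three.
\end{rmk}


\begin{thebibliography}{20}

\bibitem{alexander} H. Alexander, Continuing 1-dimensional subvarieties. \textit{Math. Ann.} {\bf 191} (1971), 143--144.

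\bibitem{chirka} E. M. Chirka, Orthogonal complex structures in $\rr^4$. \textit{Russian Math. Surveys} {\bf 73} (2018), 91--159.

\bibitem{extension} F. Colombo, G. Gentili, I. Sabadini, D. C. Struppa, Extension results for slice regular functions of a quaternionic variable. \textit{Adv. Math.} {\bf 222} (2009), 1793--1808.

\bibitem{eells} J. Eells, S. Salamon, Twistorial construction of harmonic maps of surfaces into four-manifolds. \textit{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} {\bf 12} (1985), 589--640.

\bibitem{twistor} G. Gentili, S. Salamon, C. Stoppato, Twistor transforms of quaternionic functions and orthogonal complex structures. \textit{J. Eur. Math. Soc.} {\bf 16} (2014), 2323--2353.

\bibitem{advances} G. Gentili, D. C. Struppa, A new theory of regular functions of a quaternionic variable. \textit{Adv. Math.} {\bf 216} (2007), 279--301.

\bibitem{pontecorvo} M. Pontecorvo, On twistor spaces of anti-self-dual Hermitian surfaces. \textit{Trans. Amer. Math. Soc.} {\bf 331} (1992), 653--661.

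\bibitem{viaclovsky} S. Salamon, J. Viaclovsky, Orthogonal complex structures on domains in $\rr^4$. \textit{Math. Ann.} {\bf 343} (2009), 853--899.

\bibitem{siu} Y.-T. Siu, Analyticity of sets associated to Lelong numbers and the extension of closed positive currents. \textit{Invent. Math.} {\bf 27} (1974), 53--156.

\bibitem{poles} C. Stoppato, Poles of regular quaternionic functions. \textit{Complex Var. Elliptic Equ.} {\bf 54} (2009), 1001--1018.

\bibitem{vaisman} I. Vaisman, Some curvature properties of complex surfaces. \textit{Ann. Mat. Pura Appl. (4)} {\bf 132} (1982), 1--18.

\bibitem{wood} J. C. Wood, Harmonic morphisms and Hermitian structures on Einstein 4-manifolds. \textit{Internat. J. Math.} {\bf 3} (1992), 415--439.

\end{thebibliography}
\end{document}
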